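\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ct}[1]{#1_{\rm ct}}
\newcommand{\cf}[1]{#1_{\rm cf}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\wfm}{\mathrm{wfm}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\inco}{\mathrm{INCO}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Edge}{\mathit{Edge}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\tilde I}
\newcommand{\J}{\tilde J}
\newcommand{\rul}{\leftarrow}

\title{The Exact Power of Constraint Propagation for\\ First-Order Logic and Inductive Definitions}
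\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wittocx, Denecker and Bruynooghe showed that their polynomial-time propagation for first-order logic (FO) is represented by one positive rule set. They asked whether a positive or monotone rule set also suffices for FO(ID), the extension of FO with inductive definitions, and expected that it does on finite structures. We show that it does not. Propagation for FO has exactly the power of one positive least fixpoint, and propagation for FO(ID) has exactly the power of a positive greatest fixpoint nested in a least one. This nesting can be neither removed nor reversed. More generally, we prove that the alternation hierarchy of monotone rule sets is strict at every level on finite structures, in contrast with Immerman's collapse theorem. We also characterize the theories for which some encoding makes propagation complete, and show that one rule set does suffice if an order or negation of the input is available.
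\end{abstract}

\section{Introduction}

Grounders, configuration tools and incomplete databases all have to draw conclusions from a theory and a partially known structure. Wittocx, Denecker and Bruynooghe~\cite{WDB} gave a general method for this task. For a fixed first-order (FO) theory it runs in polynomial time, and its result is the least model of a single negation-free rule set \cite[Theorem~4.5 and Proposition~4.7]{WDB}. The rule set makes the method available to Datalog-like engines.

They extended the algorithm, but not this representation, to FO with inductive definitions (FO(ID)). To see what is involved, consider a tool for designing networks whose theory contains the definition
\begin{equation}\label{eq:reach}
\left\{\,\Reach(x,y)\rul \Edge(x,y)\lor\exists z\,(\Reach(x,z)\land \Reach(z,y))\,\right\}.
\end{equation}
A user has ruled out some links and left the others open. Once every route from $s$ to $t$ is cut, the propagator for~\eqref{eq:reach} concludes that $\Reach(s,t)$ is false. It does so by computing an unfounded set, which is a greatest fixpoint. Whether a positive or monotone rule set can always replace such computations is left open in \cite[Section~6.2.2]{WDB}. On the basis of results about fixpoint logics, the authors expected a positive answer for finite structures and a negative one in general. The available upper bound was a representation by nested fixpoint definitions, due to Vlaeminck et al.~\cite{VWVDB}.

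In this paper, we determine the power of the method exactly, with and without definitions. First, we prove converses of the representation theorems. The operators computed without definitions are precisely the closure operators given by a positive least fixpoint. Those computed with definitions are precisely the ones given by a positive greatest fixpoint nested in a least one (Theorem~\ref{th:exact}). This also tells us which theories have an encoding on which propagation is complete.

Secondly, we show that this description is optimal. The expected answer for finite structures already fails for~\eqref{eq:reach}. For one definition and one further sentence, even a least fixpoint nested in a greatest one is insufficient (Theorem~\ref{th:optimal}). We derive this from our main theorem: on finite structures, every additional alternation of least and greatest fixpoints makes monotone rule sets more expressive (Theorem~\ref{th:hier}). The theorem needs no syntactic condition on the rule bodies, only that they are monotone on finite structures. It yields an infinite hierarchy of polynomial-time propagators, of which the method of~\cite{WDB} occupies the first two levels.

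Finally, we show in which settings one rule set is enough, and draw consequences for encodings and for symbolic propagation. Most proofs are in Appendix~\ref{app}.

\section{Preliminaries}

Vocabularies are finite and relational, and domains are non-empty. Structures are finite, except in Proposition~\ref{prop:infinite}. We write $I\subseteq J$ if $I$ and $J$ have the same domain and every relation of $I$ is contained in the corresponding relation of $J$. A formula is \emph{positive} if it is built from atoms, equalities, inequalities and truth constants using $\land,\lor,\forall,\exists$.

\subsection{Three- and Four-Valued Structures}

A \emph{four-valued} $\Sigma$-structure $\I$ is a structure over $\tf(\Sigma)=\{\ct P,\cf P\mid P\in\Sigma\}$. The two relations hold the tuples for which $P$ is certainly true and certainly false. The precision order is $\subseteq$, with least element $\bot^p$ and greatest element $\top^p$. We call $\I$ \emph{three-valued} if $\ct P$ and $\cf P$ are always disjoint. If they are always complementary, we identify $\I$ with an ordinary $\Sigma$-structure.

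The positive formula $\ct\varphi$ arises from $\varphi$ by pushing negations down to the atoms and replacing $P$ by $\ct P$ and $\neg P$ by $\cf P$. We put $\cf\varphi=\ct{(\neg\varphi)}$. Induction on $\varphi$ gives the following fact.
\begin{quote}
$(*)$ If no atom is certainly true in one of $\I,\J$ and certainly false in the other, then no assignment satisfies both $\ct\varphi$ in $\I$ and $\cf\varphi$ in $\J$.
\end{quote}

\subsection{Propagators and Schemes}

We use three kinds of monotone, inflationary operators from~\cite{WDB}.

The operator of an \emph{INF sentence} $\forall\bar x\,(\psi\Rightarrow P(\bar x))$ adds the tuples satisfying $\ct\psi$ to $\ct P$. If the conclusion is $\neg P(\bar x)$, it adds them to $\cf P$. The operator $\inco$ fixes the three-valued structures and sends all others to $\top^p$.

A \emph{definition} $\Delta$ has a rule $P(\bar x)\rul\varphi_P$ for each of its defined predicates. Here and below, several rules with one head stand for the disjunction of their bodies. A \emph{well-founded induction} starts from a three-valued $\I$ with all defined atoms reset to unknown. A step either makes true some unknown atoms whose bodies are certainly true, or makes false some unknown atoms whose bodies are certainly false after the step. All maximal inductions end in the same three-valued structure $\wfm_\Delta(\I)$~\cite{DV}. An ordinary structure $M$ is a model of $\Delta$ if $M=\wfm_\Delta(M)$. The operator of $\Delta$ adds the true and false atoms of $\wfm_\Delta(\I)$ to $\I$. We let it send structures that are not three-valued to $\top^p$.

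\begin{definition}
A \emph{scheme} over $\Sigma$ is a finite set $V$ of INF sentences and definitions over some $\Sigma'\supseteq\Sigma$. It is an \emph{FO scheme} if it contains no definitions. For a four-valued $\Sigma$-structure $\I$, leave the symbols of $\Sigma'\setminus\Sigma$ unknown and take the least structure above $\I$ that is fixed by $\inco$ and by all operators of $V$. Its restriction to $\Sigma$ is denoted $O_V(\I)$.
\end{definition}

Let $\K$ be a class of ordinary $\Sigma$-structures, such as the models of a theory. An inflationary operator $O$ is a \emph{propagator for $\K$} if $\I\subseteq M\in\K$ implies $O(\I)\subseteq M$. The \emph{complete propagator} $O^\K$ sends $\I$ to the intersection of all such $M$, or to $\top^p$ if there are none. We call $V$ a \emph{scheme for $\K$} if every member of $\K$ expands to a model of $V$. In that case $O_V$ is a propagator for $\K$. The algorithm of~\cite{WDB}, run until it stabilizes, computes $O_V$ for a scheme $V$ obtained from the theory.

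A \emph{normal closure operator} is a monotone, inflationary and idempotent operator $O$ with $\inco\circ O=O$. Every $O_V$ and every $O^\K$ is one.

\subsection{Nested Rule Sets}

The following is a normal form for nested fixpoint definitions~\cite{HDD}.

\begin{definition}
A \emph{nested rule set} $\Gamma$ of depth $n$ over an input vocabulary $\tau$ has finitely many defined predicates $X\notin\tau$. Each has a \emph{level} in $\{1,\dots,n\}$ and a rule $X(\bar x)\rul\theta_X(\bar x)$ with an FO body. The levels have the types $\mu$ and $\nu$ alternately. We call $\Gamma$ a \emph{$\mu_n$} or a \emph{$\nu_n$ rule set} according to the type of level $n$. It is \emph{positive} if all bodies are positive. It is \emph{finitely monotone} if the truth of each body is preserved under $\subseteq$ on finite structures, where both input and defined predicates may grow.
\end{definition}

Positive rule sets, and monotone rule sets in the sense of~\cite{WDB}, are finitely monotone. Finite monotonicity is strictly more liberal than positivity~\cite{AG,Kup}. Levels may be empty, so every rule set of depth $n-1$ is both a $\mu_n$ and a $\nu_n$ rule set.

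Fix an input structure. For a set $X$ of domain atoms of defined predicates, let $\Phi(X)$ be the set of those atoms whose body is true under $X$. The \emph{solution} is defined by recursion on $n$. For a set $X$ of atoms of level $n$, let $S(X)$ be the solution of the lower levels with $X$ as additional input. Let $X^*$ be the least (type $\mu$) or greatest (type $\nu$) fixpoint of the map sending $X$ to the level-$n$ part of $\Phi(X\cup S(X))$. The solution is $X^*\cup S(X^*)$. For fixed $\Gamma$, iteration computes it in polynomial time.

The \emph{dual} of $\Gamma$ exchanges $\mu$ and $\nu$, negates each body, and negates every predicate in it. Its solution on the complement of an input is the complement of the solution of $\Gamma$. Dualizing preserves finite monotonicity and, after moving negations inward, positivity.

\begin{definition}
A nested rule set over $\tf(\Sigma)$ \emph{represents} an operator $O$ if it has defined predicates $P^+$ and $P^-$ for each $P\in\Sigma$ whose values, on every three-valued input $\I$, are the relations $\ct P$ and $\cf P$ of $O(\I)$.
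\end{definition}

The rule sets of \cite[Section~4.2]{WDB} have heads in $\tf(\Sigma)$ and are evaluated by taking the least model above the input. They become $\mu_1$ rule sets by renaming and adding $P^+\rul\ct P$ and $P^-\rul\cf P$. Our lower bounds only use inputs with three-valued output, so they do not depend on how inconsistency is treated.

\section{Representing Propagation by Nested Rule Sets}

\subsection{From Schemes to Rule Sets and Back}

We need a form of Van Gelder's alternating fixpoint~\cite{VG}. Fix $\Delta$ and a three-valued interpretation of its open predicates. For sets $T$ and $F$ of defined atoms, read as certainly true and certainly false, let $b^+(T,F)$ be the set of atoms $P(\bar d)$ that satisfy $\ct{(\varphi_P)}$, and $b^-(T,F)$ the set of those that satisfy $\cf{(\varphi_P)}$. Let $g(T)$ be the greatest fixpoint of $b^-(T,\cdot)$.

\begin{lemma}\label{lem:wf}
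The true defined atoms of the well-founded model form the least fixpoint $T^*$ of $T\mapsto b^+(T,g(T))$. The false ones form $g(T^*)$.
\end{lemma}

The ``only if'' directions of the next theorem are in essence those of~\cite{WDB} and~\cite{VWVDB}. The converses show that nothing is lost in these representations.

\begin{theorem}\label{th:exact}
Let $O$ be a normal closure operator.
\begin{enumerate}
\item $O=O_V$ for an FO scheme $V$ iff a positive $\mu_1$ rule set represents $O$.
\item $O=O_V$ for a scheme $V$ iff a positive $\mu_2$ rule set represents $O$.
\end{enumerate}
If such a rule set exists and $O$ is a propagator for $\K$, then $V$ can be chosen to be a scheme for $\K$.
\end{theorem}

\subsection{Notes on Precision}

The precision of propagation depends on how a theory is written \cite[Section~4.5]{WDB}. We can now say when the best encoding is complete. Let $\mathrm{Unsat}_\K$ be the class of three-valued structures that have no member of $\K$ above them. The next proposition uses the familiar device of testing one assumption at a time, as in~\cite{BKNW}.

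\begin{proposition}\label{prop:probe}
$O^\K$ is represented by a positive $\mu_n$ rule set iff a nullary predicate of some positive $\mu_n$ rule set defines $\mathrm{Unsat}_\K$ among the three-valued structures.
\end{proposition}

Together with Theorem~\ref{th:exact}, this gives the following criterion.

\begin{corollary}\label{cor:complete}
There is a scheme $V$ for $\K$ with $O_V=O^\K$ iff $\mathrm{Unsat}_\K$ is defined by a positive $\mu_2$ rule set. There is such an FO scheme iff it is defined by a positive $\mu_1$ rule set.
\end{corollary}

\section{The Nesting Cannot Be Reduced}

\subsection{Reachability}

A short argument already answers the question of~\cite{WDB} for finite structures.

\begin{proposition}\label{prop:reach}
No finitely monotone $\mu_1$ rule set represents a propagator for the models of~\eqref{eq:reach} that is at least as precise as the operator of~\eqref{eq:reach}.
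\end{proposition}

This leaves open whether a greatest fixpoint would do, or several fixpoints in succession, or the opposite nesting. We exclude all of these by a general theorem.

\subsection{A Hierarchy of Rule Sets}

Fix $n\ge1$. Level $j$ is \emph{Eve's} if $n-j$ is even, and \emph{Adam's} otherwise. Let $\tau_n$ consist of a unary predicate $G$ and binary predicates $N,E_1,\dots,E_n$. Define
\[
\Diamond_jX(x):=\exists y\,\bigl(E_j(x,y)\land\forall z\,(N(y,z)\lor X(z))\bigr).
\]
Let $\omega_1$ be $\Diamond_1X_1(x)$. For $j\geq2$, let $\omega_j$ be $\Diamond_jX_j(x)\lor\omega_{j-1}$ if $j$ is Eve's, and $\Diamond_jX_j(x)\land\omega_{j-1}$ if $j$ is Adam's. The positive $\nu_n$ rule set $\Omega_n$ has the rule
\[
X_j(x)\rul G(x)\land\omega_n
\]
at each level $j$. All $X_j$ have the same value in its solution. We call this set $W_n$.

This is a variant of the usual parity game formula. By the correspondence between fixpoints and parity games~\cite{EJ,FMT}, $W_n$ is the set of elements from which Eve wins the following game. A round starts at an element $x$, and Eve loses if $G(x)$ is false. The owners of the levels $n,\dots,2$ are asked in turn whether they select their level. The first selected level is \emph{played}; if there is none, level $1$ is played. When $j$ is played, Eve picks $y$ with $E_j(x,y)$, Adam picks $z$ with $\neg N(y,z)$, and the next round starts at $z$. A player who cannot move loses. An infinite play is won by the owner of the highest level that is played infinitely often.

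\begin{theorem}\label{th:hier}
For every $n\geq1$, no finitely monotone $\mu_n$ rule set defines $W_n$ on all finite $\tau_n$-structures.
\end{theorem}

By duality, $\mu_n$ and $\nu_n$ rule sets are incomparable, and both are strictly weaker than either kind of depth $n+1$. This holds for positive and for finitely monotone rule sets. We prove the theorem in Section~\ref{sec:proof}.

\subsection{Consequences for Propagation}

Let $V_0$ be the scheme over $\tau_2\cup\{R,Z\}$ consisting of
\[
\bigl\{\,R(x)\rul G(x)\land(\Diamond_2Z(x)\lor\Diamond_1R(x))\,\bigr\}
\qquad\text{and}\qquad
\forall x\,(\neg R(x)\Rightarrow\neg Z(x)).
\]

\begin{theorem}\label{th:optimal}
No finitely monotone $\nu_2$ rule set represents $O_{V_0}$.
\end{theorem}

A finite sequence of least and greatest fixpoints, each using the results of the earlier ones, is a $\nu_2$ rule set: place the greatest fixpoints at level $2$ and the least ones at level $1$. Hence no such sequence of monotone rule sets represents $O_{V_0}$ either.

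Next, let $\K_n$ be the class of structures over $\tau_n\cup\{Z\}$ in which $Z\subseteq W_n$. It is decidable in polynomial time. By Fagin's theorem~\cite{Fagin}, it therefore consists of the reducts of the finite models of an FO theory.

\begin{theorem}\label{th:ladder}
For every $n\geq1$, the complete propagator for $\K_n$ is represented by a positive $\mu_n$ rule set, and hence runs in polynomial time. It is not represented by any finitely monotone $\nu_n$ rule set, and hence not by one of smaller depth.
\end{theorem}

By Theorem~\ref{th:exact}, $\K_2$ has a complete scheme but no complete FO scheme. For $n\geq3$, the class $\K_n$ has a complete polynomial-time propagator that is strictly more precise than every scheme for $\K_n$.

\section{Proof of the Hierarchy Theorem}\label{sec:proof}

We construct a structure $\A$ in which Eve wins and a structure $\B$ in which she loses. The loss in $\B$ is caused by counters that run out only after a long time. We then show that a $\mu_n$ rule set cannot exploit this difference. The construction has two integer parameters $L,m\geq1$.

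\subsection{Two Chains of Values}

A \emph{value} is a vector $v=(v_n,\dots,v_1)$ over $\mathbb Z\cup\{-\infty,+\infty\}$ in which every entry after an infinite entry equals that entry. Vectors are ordered lexicographically, starting from level $n$. We write $\bot$ and $\top$ for the constant vectors $-\infty$ and $+\infty$ of any length. The chains $\Val_A$ and $\Val_B$ consist of the values whose finite entries lie in the following ranges.
\[
\begin{array}{c|cc}
 &\text{Eve's levels}&\text{Adam's levels}\\\hline
\Val_A&\{0\}&\{0,\dots,L\}\\
\Val_B&\{-L,\dots,0\}&\{0\}
\end{array}
\]

We define maps $f_1,\dots,f_n$ on each chain. If $v_j$ is infinite, then $f_j(v)=v$. Otherwise write $v=(u,d,w)$ with $d=v_j$, and let $f_j(v)=(u,d',0,\dots,0)$. For $j\geq2$,
\[
d'=\begin{cases}
d-1&\text{if $j$ is Eve's and $w\neq\top$,}\\
d+1&\text{if $j$ is Adam's and $w\neq\bot$,}\\
d&\text{otherwise.}
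\end{cases}
\]
For $j=1$ there are two cases. If level $1$ is Eve's, then $d'=d$ on $\Val_A$ and $d'=d-1$ on $\Val_B$. If it is Adam's, then $d'=d+1$ on $\Val_A$ and $d'=d$ on $\Val_B$. Whenever $d'$ falls below its range, it and all later entries are replaced by $-\infty$. Whenever it rises above its range, they are replaced by $+\infty$.

\begin{example}
Let $n=2$ and start at $(0,0)$. In $\Val_A$, Adam's map $f_1$ counts up until it reaches $(0,+\infty)$, and Eve's map $f_2$ then returns to $(0,0)$. This can go on forever. In $\Val_B$, the map $f_1$ does nothing, while $L+1$ applications of $f_2$ lead to $\bot$.
\end{example}

A \emph{time} is a vector $t\in\{0,\dots,L\}^n$, and $e$ denotes $(0,\dots,0,1)$. For $a\in\Val_A$ and $b\in\Val_B$, define
\[
a\sqsubseteq_t b\quad\text{iff}\quad a\le b+t .
\]

For a level $j$ of Eve, we partition $\Val_A$ into \emph{$(j,t)$-classes}. The class of $a$ records $a_i$ for each of Eve's levels $i\geq j$. For each of Adam's levels $i>j$, it records whether $a_i$ is $-\infty$, finite and below $t_i$, equal to $t_i$, finite and above $t_i$, or $+\infty$. For a level $j$ of Adam, we partition $\Val_B$ in the same way, with the players exchanged and $-t_i$ in place of $t_i$. There are at most $5^n$ classes, whatever $L$ is. They depend only on the entries of $t$ above level $j$.

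\begin{lemma}\label{lem:chains}\leavevmode
\begin{enumerate}
\item[(a)] Each $f_j$ is monotone and fixes $\bot$ and $\top$.
\item[(b)] Always $\bot\sqsubseteq_tb$ and $a\sqsubseteq_t\top$, and $a\sqsubseteq_t\bot$ only if $a=\bot$. If $a'\le a\sqsubseteq_tb\le b'$ and $t\le t'$, then $a'\sqsubseteq_{t'}b'$.
\item[(c)] If $t_1<L$ and $a\sqsubseteq_tb$, then $f_j(a)\sqsubseteq_{t+e}f_j(b)$.
\item[(d)] Let the times $s$ and $t$ agree above level $j$, let $s_j<t_j$, and let $a\sqsubseteq_sb$. If $j$ is Eve's, then $a'\sqsubseteq_tb$ for all $a'$ in the $(j,t)$-class of $a$. If $j$ is Adam's, then $a\sqsubseteq_tb'$ for all $b'$ in the $(j,t)$-class of $b$.
\end{enumerate}
\end{lemma}

\subsection{Two Structures}

Each element $x$ of our structures has a \emph{sort}, $0$ or $1$, and a value $\val(x)$. Sorts and values are not part of the vocabulary. The predicate $G$ holds of the elements whose value is not $\bot$. The predicate $N$ is the complement of a relation $H$ that leads from sort $1$ to sort $0$.

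An \emph{$A$-gadget} is a single element of either sort with value $\bot$, or a \emph{star}. A star has a centre of sort $0$ with a value $a\in\Val_A$. For each $j$ it has an $E_j$-edge from the centre to a $j$th leaf, of sort $1$ and value $f_j(a)$. An \emph{$A$-structure} is a disjoint union of $A$-gadgets with at least $m$ copies of each. Its $E_j$-edges are those of the gadgets. For $y$ of sort $1$ and $z$ of sort $0$, $H(y,z)$ holds iff $\val(y)\le\val(z)$.

A \emph{$B$-gadget} is a single element of either sort with value $\top$, or a \emph{pair}. A pair is an $H$-edge between two elements with the same value in $\Val_B$. A \emph{$B$-structure} is a disjoint union of $B$-gadgets with at least $m$ copies of each. Its $H$-edges are those of the gadgets. The atom $E_j(x,y)$ holds iff $x$ has sort $0$, $y$ has sort $1$, and $\val(y)\le f_j(\val(x))$.

Let $\A$ and $\B$ be the $A$-structure and the $B$-structure with exactly $m$ copies of each gadget. In each, choose an element of sort $0$ with value $(0,\dots,0)$. Call these $a_0$ and $b_0$.

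\begin{lemma}\label{lem:win}
$a_0\in W_n^{\A}$ and $b_0\notin W_n^{\B}$.
\end{lemma}

\subsection{Transferring One Rule Application}

Tuples $\bar a$ in $\A$ and $\bar b$ in $\B$ are \emph{$t$-linked} if $a_i\mapsto b_i$ is a well-defined injection that preserves sorts and true $\tau_n$-atoms, and $\val(a_i)\sqsubseteq_t\val(b_i)$ for all $i$. In that case we also call domain atoms $Q(\bar a)$ and $Q(\bar b)$ $t$-linked. A set of domain atoms is \emph{invariant} if it is closed under permutations of copies of the same gadget.

\begin{lemma}\label{lem:transfer}
For every $\rho$ there is a number $c$, depending only on $\rho$, with the following property. Let $\theta$ be a body of a finitely monotone rule set over $\tau_n$. Assume that $\theta$ has quantifier rank at most $\rho$, that all defined predicates have arity at most $k$, and that $m\geq k+\rho$. Let $t$ and $s=t+ce$ be times. Let $X$ and $Y$ be invariant sets of defined atoms over $\A$ and $\B$, such that $Y$ contains every atom that is $s$-linked to a member of $X$. If $\bar a$ and $\bar b$ are $t$-linked and $(\A,X)\models\theta(\bar a)$, then $(\B,Y)\models\theta(\bar b)$.
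\end{lemma}

We also need the signatures of Streett and Emerson~\cite{SE}. For vectors in $\mathbb N^n$, let $\prec_j$ compare the entries at levels $n,\dots,j$ lexicographically. The comparison is strict if level $j$ has type $\mu$, and non-strict otherwise.

\begin{lemma}\label{lem:sig}
Let $S$ be the solution of a finitely monotone rule set of depth $n$ on some input. There is a map $\sigma:S\to\mathbb N^n$, invariant under the automorphisms of the input, such that every $p\in S$ of level $j$ belongs to $\Phi(\{p'\in S\mid\sigma(p')\prec_j\sigma(p)\})$.
\end{lemma}

\subsection{The Counting Argument}

\begin{proof}[Proof of Theorem~\ref{th:hier}]
Let $\Gamma$ be a finitely monotone $\mu_n$ rule set in which $Q$ defines $W_n$. Its levels of type $\mu$ are exactly Eve's levels. Let $k$ and $\rho$ bound its arities and quantifier ranks, and take $c$ from Lemma~\ref{lem:transfer}.

The \emph{$(j,t)$-kind} of a defined atom consists of its predicate, the equalities, sorts and true $\tau_n$-atoms of its tuple, and the $(j,t)$-classes of the values of the entries. It is defined for atoms over $\A$ if $j$ is Eve's, and for atoms over $\B$ if $j$ is Adam's. The number of kinds has a bound $K$ that depends only on $\Gamma$ and $n$. Choose $L=(c+1)(K+1)$ and $m=k+\rho$.

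Let $S_A$ and $S_B$ be the solutions on $\A$ and $\B$. Lemma~\ref{lem:sig} gives a signature $\sigma$ on $S_A$. Applied to the dual of $\Gamma$, it gives a signature $\sigma'$ on the complement of $S_B$, with comparisons $\prec'_j$ that are strict at Adam's levels.

We construct an infinite sequence of triples $(p,q,t)$ such that $p\in S_A$, $q\notin S_B$, the atoms $p$ and $q$ are $t$-linked, and all entries of $t$ are at most $(c+1)K$. The times will increase strictly, which is impossible. By Lemma~\ref{lem:win}, we can start with $(Q(a_0),Q(b_0),(0,\dots,0))$.

Given $(p,q,t)$, let $j$ be the level of the common predicate of $p$ and $q$. We speak of a \emph{step of level $j$}. Put
\[
X=\{p'\in S_A\mid\sigma(p')\prec_j\sigma(p)\},
\]
and let $Y$ be the complement of $\{q'\notin S_B\mid\sigma'(q')\prec'_j\sigma'(q)\}$. Both sets are invariant. The body of $p$ is true under $X$, and the body of $q$ is false under $Y$. By Lemma~\ref{lem:transfer}, there are $(t+ce)$-linked atoms $p'\in X$ and $q'\notin Y$. Let
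\[
t'=(t_n,\dots,t_{j+1},\,t_j+c+1,\,0,\dots,0).
\]
If $j$ is Eve's, let $q''=q'$, and let $p''$ have the least $\sigma$ among the atoms of $S_A$ with the same $(j,t)$-kind as $p'$. If $j$ is Adam's, let $p''=p'$, and let $q''$ have the least $\sigma'$ among the atoms outside $S_B$ with the same $(j,t)$-kind as $q'$. By Lemma~\ref{lem:chains}(d), $p''$ and $q''$ are $t'$-linked. The next triple is $(p'',q'',t')$.

It remains to check that $t'_j\le(c+1)K$. Otherwise there have been $K+1$ steps of level $j$ with no step of a higher level between them. During these steps the time is constant above level $j$, so the notion of kind does not change.

Suppose that $j$ is Eve's. Two of these steps, numbered $\ell<\ell'$, produce atoms $p'_\ell$ and $p'_{\ell'}$ of the same kind. Let $\sigma^j$ be the restriction of $\sigma$ to the levels $n,\dots,j$. No step of level at most $j$ increases $\sigma^j$, and passing from $p$ to $p'$ in a step of level $j$ decreases it. Hence
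\[
\sigma^j(p'_{\ell'})<\sigma^j(p_{\ell'})\le\sigma^j(p''_\ell).
\]
But $p'_{\ell'}$ was a candidate when $p''_\ell$ was chosen, so this contradicts the minimality of $p''_\ell$. If $j$ is Adam's, the same argument applies to the atoms $q$ and the signature $\sigma'$.
\end{proof}

\section{When One Rule Set Suffices}\label{sec:one}

The lower bounds depend on the input being unordered and being read monotonically. If either condition is dropped, standard techniques remove the nesting. Call a structure \emph{ordered} if a distinguished predicate $<$ is two-valued and is a strict linear order.

\begin{proposition}\label{prop:order}
For every scheme $V$ there are a positive $\mu_1$ rule set and an FO scheme that both compute $O_V$ on all ordered three-valued structures.
\end{proposition}

\begin{proposition}\label{prop:neg}
Every $O_V$ is represented by a $\mu_1$ rule set in which the defined predicates occur positively and the input predicates may be negated. If it is fixed in advance for each input predicate whether it is two-valued or entirely unknown, then a positive $\mu_1$ rule set suffices.
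\end{proposition}

The second statement covers the usual setting of model expansion. On infinite structures, neither an order nor negation helps. This confirms the other half of the expectation in~\cite{WDB}.

\begin{proposition}\label{prop:infinite}
No $\mu_1$ rule set whose bodies are monotone in the defined predicates represents the operator of~\eqref{eq:reach} on all, possibly infinite, ordered structures with two-valued $\Edge$. This holds even if the input predicates may be negated.
\end{proposition}

\section{Applications}

\subsection{Encoding Definitions in FO}

A definition can be replaced by its completion at a loss of precision, or by a translation that depends on the domain \cite[Section~6.2.1]{WDB}. One might hope for a single FO encoding that keeps all propagation. Theorem~\ref{th:exact} and Proposition~\ref{prop:reach} rule this out. Whatever auxiliary predicates it uses, every FO scheme for~\eqref{eq:reach} misses, on some input, a fact that the unfounded set computation finds.

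\subsection{Symbolic Propagation}

The symbolic propagators of \cite[Section~5]{WDB} are defined for INF sentences only. On ordered inputs, Proposition~\ref{prop:order} replaces any scheme by INF sentences with the same limit. Symbolic propagation then applies to FO(ID) unchanged. As for FO, a finite symbolic run describes a finite part of the propagation.

\section{Conclusions}

We have identified propagation for FO and for FO(ID) with positive $\mu_1$ and $\mu_2$ rule sets, and shown that these are the first two levels of a strict hierarchy. The question of~\cite{WDB} thus has a negative answer on finite structures, both for positive and for monotone rule sets.

Theorem~\ref{th:exact} is a uniform, first-order counterpart of the theorem of Bessiere et al.~\cite{BKNW} that relates CNF decompositions of propagators to monotone circuits. Circuit size cannot give our lower bounds, because every positive nested rule set unfolds into monotone circuits of polynomial size. Positive fixpoint logic over ordered inputs was studied by Lautemann, Schwentick and Stewart~\cite{LSS}.

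The alternation hierarchy is known to be strict for the modal $\mu$-calculus~\cite{Bra,Arn}; see~\cite{Lange} for its polyadic version. Those results concern modal logics and do not carry over to first-order bodies on finite structures, where Immerman~\cite{Imm} proved that the hierarchy collapses. Theorem~\ref{th:hier} shows that his collapse cannot preserve monotonicity in the input at any level. We know of no earlier result of this kind. It differs from the failure of Lyndon's theorem on finite structures~\cite{AG,Kup}, since all the queries $W_n$ have positive definitions.

We have not treated aggregates. Also, Corollary~\ref{cor:complete} is a criterion in terms of definability, not a procedure for finding a complete encoding.

\appendix
\section{Proofs}\label{app}

\subsection*{Proof of Lemma~\ref{lem:wf}}

Let $(T_i,F_i)$ be a maximal well-founded induction, ending in $(T,F)$. By induction $F_i\subseteq b^-(T_i,F_i)$, so $F_i\subseteq g(T_i)$. If $T_i\subseteq T^*$, then the atoms made true in the next step lie in $b^+(T^*,g(T^*))=T^*$. Hence $T\subseteq T^*$.

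Suppose that $T$ meets $g(T)$, and take the first $i$ such that $T_{i+1}$ does. An atom of $T_{i+1}\cap g(T)$ lies in both $b^+(T_i,F_i)$ and $b^-(T,g(T))$. This contradicts $(*)$, because $T_i\cap g(T)=F_i\cap T=\emptyset$. So $g(T)\setminus F$ consists of unknown atoms that can be made false in one step. Maximality gives $F=g(T)$.

Finally, $b^+(T,F)$ contains no false atom by $(*)$, and no unknown atom by maximality. Thus $b^+(T,g(T))\subseteq T$, and so $T^*\subseteq T$.

\subsection*{Proof of Theorem~\ref{th:exact}}

\emph{From schemes to rule sets.} Let $V$ be a scheme with vocabulary $\Sigma'$. At level $2$ we use predicates $P^+$ and $P^-$ for $P\in\Sigma'$, and $P^+_\Delta$ for each predicate $P$ defined by a definition $\Delta\in V$. At level $1$ we use the corresponding predicates $P^-_\Delta$. The rules are as follows.
\begin{itemize}
\item $P^+\rul\ct P$ and $P^-\rul\cf P$ for $P\in\Sigma$.
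\item For an INF sentence with condition $\psi$ and conclusion $P$ or $\neg P$, a rule with head $P^+$ or $P^-$, respectively, and body $\ct\psi$. In the body, $\ct Q$ and $\cf Q$ are read as $Q^+$ and $Q^-$.
\item $P^\pm\rul\bigvee_{Q\in\Sigma'}\exists\bar y\,(Q^+(\bar y)\land Q^-(\bar y))$.
\item $P^+_\Delta\rul\ct{(\varphi_P)}$ and $P^-_\Delta\rul\cf{(\varphi_P)}$. Here the predicates defined by $\Delta$ are read through $Q^\pm_\Delta$, and the open ones through $Q^\pm$.
\item $P^+\rul P^+_\Delta$ and $P^-\rul P^-_\Delta$.
\end{itemize}
Let a structure $\J$ interpret the predicates $P^\pm$. If $\J$ is three-valued, Lemma~\ref{lem:wf} shows that the least closed value of the $P^+_\Delta$, together with the resulting value of the $P^-_\Delta$, is $\wfm_\Delta(\J)$. So $\J$ extends to a prefixpoint of level $2$ iff it lies above the input and is fixed by all operators of $V$. If $\J$ is not three-valued, it extends to a prefixpoint iff it is $\top^p$. The least prefixpoint therefore yields $O_V$. For an FO scheme, level $1$ is empty.

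\emph{From rule sets to schemes.} Let a positive $\mu_2$ rule set $\Gamma$ represent $O$. Write $X$ for its predicates of level $2$ and $Y$ for those of level $1$. By adding copies, we may assume that the $P^\pm$ have level $2$. Obtain $\theta^\circ$ from $\theta$ by replacing $\ct P$ by $P$, $\cf P$ by $\neg P$, and $Y$ by $\neg Y'$, where $Y'$ is new. Let $V$ consist of the sentences
\[
\forall\bar x\,(\theta_X^\circ\Rightarrow X(\bar x)),\qquad
\forall\bar x\,(P^+(\bar x)\Rightarrow P(\bar x)),\qquad
\forall\bar x\,(P^-(\bar x)\Rightarrow\neg P(\bar x)),
\]
and of the definition $\Delta$ with the rules $Y'(\bar x)\rul\neg\theta_Y^\circ$. If level $1$ is empty, we omit $\Delta$.

The formula $\ct{(\theta^\circ)}$ is $\theta$ with $\ct X$ in place of $X$ and $\cf{Y'}$ in place of $Y$. By Lemma~\ref{lem:wf}, the false part of the well-founded model of $\Delta$ is therefore the solution of level $1$, given the values $\ct X$.

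Suppose that $\J=O(\I)$ is three-valued. Expand it by taking the solution of $\Gamma$ on $\J$ for $\ct X$, the empty set for $\cf X$, and the well-founded model for $Y'$. Since $O(\J)=\J$, this expansion is fixed by all operators of $V$ and by $\inco$. Hence $O_V(\I)\subseteq O(\I)$. This inclusion is trivial if $O(\I)=\top^p$.

Conversely, take a three-valued common fixpoint above $\I$, and let $\J$ be its restriction to $\Sigma$. Its relations $\ct X$ form a prefixpoint of level $2$ on the input $\J$, so they contain the solution. The last two kinds of sentences give $O(\I)\subseteq O(\J)\subseteq\J$. Hence $O(\I)\subseteq O_V(\I)$.

Finally, let $O$ be a propagator for $\K$ and let $M\in\K$, so that $O(M)=M$. Interpret each $X$ by its value in the solution on $M$, and each $Y'$ by the complement of the value of $Y$. The definition $\Delta$ is positive in the $Y'$, and these complements form its least fixpoint. So the expansion is a model of $V$.

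\subsection*{Proof of Proposition~\ref{prop:probe}}

If $O^\K$ is represented, then $\bigvee_P\exists\bar x\,(P^+(\bar x)\land P^-(\bar x))$ defines $\mathrm{Unsat}_\K$.

Conversely, let $U_0$ define $\mathrm{Unsat}_\K$, and add the rule
\[
U\rul U_0\lor\textstyle\bigvee_P\exists\bar x\,(\ct P(\bar x)\land\cf P(\bar x)).
\]
Then $U$ holds on a four-valued structure iff no member of $\K$ lies above it. For $P\in\Sigma$, take a fresh copy of this rule set. Give all its defined predicates extra arguments $\bar z$, and replace $\cf P(\bar y)$ by $\cf P(\bar y)\lor\bar y=\bar z$. Now $U(\bar d)$ holds iff no member of $\K$ above the input makes $P(\bar d)$ false. So this copy of $U$ serves as $P^+$. We obtain $P^-$ in the same way from $\ct P$. The copies are independent and can be joined level by level.

\subsection*{Proof of Proposition~\ref{prop:reach}}

Suppose that $\Gamma$ is such a rule set. To a directed graph, associate the input in which $\Edge$ is false outside the graph and every other atom is unknown. Then $\Gamma$ derives $\Reach^-(s,t)$ if the graph has no path from $s$ to $t$. It does not derive this atom if there is a path.

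Consider two disjoint complete graphs with $m$ vertices each, one containing $s$ and the other $t$. The number of orbits of defined atoms under automorphisms is bounded independently of $m$. Each stage of the iteration of $\Gamma$ is a union of orbits. So $\Reach^-(s,t)$ is derived within $h$ stages, where $h$ does not depend on $m$.

Stage $h$ of $\Reach^-$ is defined by an FO formula $\theta(x,y)$ about the graph. By finite monotonicity, $\theta$ stays true when edges are deleted. Thus $\theta(s,t)$ holds in two disjoint directed $m$-cycles, one through $s$ and one through $t$. For large $m$, Hanf locality~\cite{FMT} shows that it also holds in a directed $2m$-cycle with $s$ and $t$ opposite each other. That graph has a path from $s$ to $t$, a contradiction.

\subsection*{Proof of Theorems~\ref{th:optimal} and~\ref{th:ladder}}

For a $\tau_n$-structure $C$, let $\I_C$ be the three-valued structure in which the $\tau_n$-atoms false in $C$ are false and all other atoms are unknown.

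We claim that no finitely monotone $\nu_n$ rule set computes the complement of $W_n^C$ on all inputs $\I_C$. Given one, rename $\cf P$ to $P$ for $P\in\tau_n$, and replace all other input predicates by \emph{false}. The dual of the result is a finitely monotone $\mu_n$ rule set that defines $W_n$. This contradicts Theorem~\ref{th:hier}.

Now run $V_0$ on $\I_C$. No atom ever becomes true, since $\ct G$ is empty. Let $Z_0$ be the complement of the current $\cf Z$. By Lemma~\ref{lem:wf}, the definition makes $R$ false exactly outside the least fixpoint of
\[
R\mapsto\{x\mid C\models G(x)\land(\Diamond_2Z_0(x)\lor\Diamond_1R(x))\}.
\]
The INF sentence then shrinks $Z_0$ to this least fixpoint. This is the descending iteration that defines $W_2^C$. So the final $\cf Z$ is the complement of $W_2^C$, and the claim proves Theorem~\ref{th:optimal}.

The set $W_n$ grows with the $\tau_n$-relations. Hence $O^{\K_n}(\I_C)$ also makes $Z$ false exactly outside $W_n^C$, and the claim gives the lower bound of Theorem~\ref{th:ladder}. For the same reason, a three-valued $\I$ lies below a member of $\K_n$ iff $\ct Z$ is contained in the set $W_n$ of the structure that interprets each $P\in\tau_n$ by the complement of $\cf P$. Run on the relations $\cf P$, the dual of $\Omega_n$ computes the complement of that set in $X_n$. So $\exists x\,(\ct Z(x)\land X_n(x))$ defines $\mathrm{Unsat}_{\K_n}$, and Proposition~\ref{prop:probe} gives the upper bound.

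\subsection*{Proof of Lemma~\ref{lem:chains}}

(a) The map $f_j$ keeps the entries above level $j$. Among the values with a given finite prefix $u$, it fixes the least one $(u,\bot)$ and the greatest one $(u,\top)$. On the others, $d'$ is a monotone function of $(d,w)$. Values with an infinite entry in the prefix are fixed.

(b) The first three statements are immediate. Adding $t$ preserves the order of values. Also, $t\le t'$ implies $b+t\le b+t'$, because an infinite entry of $b$ is followed only by infinite entries.

(c) If $a$ and $b+t$ differ above level $j$, the claim holds because these entries do not change. It is also clear if $a_j=-\infty$ or $b_j=+\infty$. In the remaining case, the prefixes agree, $a_j$ and $b_j$ are finite, and $a_j\le b_j+t_j$. We compare the suffixes that start at level $j$. Write $w_a$ and $w_b$ for the parts of $a$ and $b$ below level $j$.

Let $j$ be Eve's, so $a_j=0$. If $j=1$, then $f_1(a)=a$, and the new entry $b_1-1\geq-t_1-1$ is within range. This gives the claim. If $j\geq2$ and $w_a\neq\top$, the suffix of $f_j(a)$ is $\bot$. If $w_a=\top$, it is $(0,\dots,0)$. In that case, either $b_j+t_j=0$, which forces $w_b=\top$ and so leaves $b_j$ unchanged, or $b_j-1\geq-t_j\geq-L$. Either way, the suffix of $f_j(b)+t+e$ has only non-negative entries.

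Let $j$ be Adam's, so $b_j=0$. If $j=1$, then $f_1(b)=b$ and $a_1+1\le t_1+1\le L$. If $j\geq2$ and $w_b\neq\bot$, the suffix of $f_j(b)$ is $\top$. If $w_b=\bot$, it is $(0,\dots,0)$. In that case, either $a_j=t_j$, which forces $w_a=\bot$ and so leaves $a_j$ unchanged, or $a_j+1\le t_j\le L$. Either way, the suffix of $f_j(a)$ is at most $(t_j,0,\dots,0)$.

(d) Let $j$ be Eve's. At each level $i>j$, the class of $a$ determines how $a_i$ compares with $b_i+t_i$, because at Adam's levels $b_i+t_i\in\{-\infty,t_i,+\infty\}$. So we may assume equality at all these levels. Then $a'_j=a_j\le b_j+s_j$. Hence either $a'_j<b_j+t_j$, or $a'_j$ and $b_j$ are the same infinite entry and the suffixes coincide.

If $j$ is Adam's, the class of $b$ likewise determines the comparisons above level $j$, because at Eve's levels $a_i\in\{-\infty,0,+\infty\}$. The argument is completed in the same way, using $b'_j=b_j$.

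\subsection*{Proof of Lemma~\ref{lem:win}}

In both games the winner keeps track of a value $v$. It starts at $(0,\dots,0)$ and becomes $f_j(v)$ whenever level $j$ is played.

In $\A$, Eve selects her level $j\geq2$ iff $v_j$ is finite and $v_{j-1}=+\infty$. Then $v$ never has an entry $-\infty$, and its first infinite entry, if any, is at one of Adam's levels. The current element $x$ always has sort $0$ and satisfies $\val(x)\geq v>\bot$. Indeed, such an $x$ satisfies $G$ and is the centre of a star. When $j$ is played, Eve picks its $j$th leaf, and each reply of Adam has sort $0$ and value at least $f_j(\val(x))\geq f_j(v)$.

Suppose that the highest level played infinitely often is a level $j$ of Adam. Consider the rounds after the last one with a higher level. In these rounds $v_j$ is finite. Otherwise the first infinite entry would be at a level $i$ of Adam with $j\le i<n$, and a level above $i$ would be played. Lower levels do not change $v_j$, and each play of $j$ increases it. This is impossible, so Eve wins.

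In $\B$, Adam selects his level $j\geq2$ iff $v_j$ is finite and $v_{j-1}=-\infty$. Then $v$ never has an entry $+\infty$, and its first infinite entry, if any, is at one of Eve's levels. The current element always has sort $0$ and value at most $v$. Indeed, Eve's choice has value at most $f_j(v)<\top$, so it belongs to a pair, and Adam picks its partner. If $v=\bot$, then $G$ fails and Adam wins.

Suppose that the play is infinite and that the highest level played infinitely often is a level $j$ of Eve. As before, $v_j$ is eventually always finite, because a first infinite entry at a level $i\geq j$ either ends the play ($i=n$) or causes a level above $i$ to be played. But each play of $j$ decreases $v_j$. So Adam wins.

\subsection*{Proof of Lemma~\ref{lem:transfer}}

By Gaifman's theorem~\cite{Gai}, there is a radius $r$, depending only on $\rho$, such that in any relational structure two tuples with isomorphic $r$-neighbourhoods satisfy the same formulas of quantifier rank at most $\rho$. Let $c=r+2$.

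\emph{Step 1: patterns.} The \emph{pattern} of a tuple in an $A$- or $B$-structure gives, for each entry, its type of gadget and its position in that gadget. It also says which entries lie in the same copy. The pattern determines sorts, values, equalities and $\tau_n$-atoms, and every pattern of length at most $k$ occurs in $\A$ or $\B$, respectively.

Membership in $X$ depends only on the predicate and the pattern. So $X$ induces a set $X'$ over every $A$-structure $A'$. Since $m\geq k+\rho$, Duplicator can preserve patterns for $\rho$ rounds of the Ehrenfeucht--Fra\"iss\'e game. Hence $\theta$ has the same truth value at tuples with the same pattern in $(\A,X)$ and $(A',X')$. The same holds for $(\B,Y)$ and $(B',Y')$, for every $B$-structure $B'$.

\emph{Step 2: a labelled graph.} We build a graph with $E_j$-edges and $H$-edges. Each node has a sort and two labels, $\alpha\in\Val_A$ and $\beta\in\Val_B$. Start with one \emph{root} for each distinct pair $(a_i,b_i)$, with the sort of $a_i$ and the labels $\val(a_i)$ and $\val(b_i)$.

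Add the missing elements, and all gadget edges, of the gadgets of $\A$ that meet $\bar a$. The label $\alpha$ of a new node is its value in $\A$. A new centre gets $\beta=\top$. A new $j$th leaf gets $\beta=f_j(\beta(x))$, where $x$ is its centre.

Likewise, add the missing elements and the gadget edges of the gadgets of $\B$ that meet $\bar b$. The label $\beta$ of a new node is its value in $\B$. A new node of sort $1$ gets $\alpha=\bot$. A new node of sort $0$ gets the label $\alpha$ of its partner.

A node is \emph{open} if it is not a root and has no outgoing edge. To \emph{expand} an open node of sort $0$ with labels $(\alpha,\beta)$, give it, for each $j$, a new $E_j$-successor of sort $1$ with labels $(f_j(\alpha),f_j(\beta))$. To expand one of sort $1$, give it a new $H$-successor of sort $0$ with the same labels. Expand all open nodes, $r$ times in succession, and call the result $T$. Its open nodes have distance greater than $r$ from the roots.

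Obtain $C_A$ from $T$ by expanding the open nodes of sort $0$ once more and adding $m$ copies of every $A$-gadget, with labels $(\val,\top)$. Obtain $C_B$ from $T$ by expanding the open nodes of sort $1$ once more and adding $m$ copies of every $B$-gadget, with labels $(\bot,\val)$. Let $C$ be the disjoint union of $C_A$ and $C_B$, and let $\bar c_A$ and $\bar c_B$ be the two tuples of roots. Then:
\begin{enumerate}
\item[(i)] $\alpha(x)\sqsubseteq_s\beta(x)$ for every node $x$.
\item[(ii)] $\beta(y)\le f_j(\beta(x))$ for every $E_j$-edge $(x,y)$.
\item[(iii)] $\alpha(y)\le\alpha(z)$ for every $H$-edge $(y,z)$.
\item[(iv)] With its $E_j$-edges and the labels $\alpha$, the graph $C_A$ is a disjoint union of $A$-gadgets, in which $\bar c_A$ has the pattern of $\bar a$. With its $H$-edges and the labels $\beta$, the graph $C_B$ is a disjoint union of $B$-gadgets, in which $\bar c_B$ has the pattern of $\bar b$.
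\end{enumerate}
Property (i) follows from Lemma~\ref{lem:chains}(b,c), since at most $r+2$ maps $f_j$ are applied in succession. For edges between roots, (ii) and (iii) hold because $a_i\mapsto b_i$ preserves $E_j$ and $N$. For all other edges they hold by the choice of labels. For (iv), roots are never expanded, every non-root of sort $0$ in $C_A$ outside the added gadgets is the centre of a star, and a node of $C_A$ on no $E_j$-edge has $\alpha=\bot$. The statement about $C_B$ is symmetric.

\emph{Step 3: comparison.} Regard $C$ as a $\tau_n$-structure, where $N$ is the complement of $H$ and $G$ means $\alpha\neq\bot$. We put two more structures on the same domain. The $A$-structure $A'$ has the gadgets of $C_A$ given by (iv), and treats each node of $C_B$ as a single element of value $\bot$. The $B$-structure $B'$ has the gadgets of $C_B$, and treats each node of $C_A$ as a single element of value $\top$. By (iii) we have $A'\subseteq C$. By (i) and (ii) we have $C\subseteq B'$.

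Let $X_C$ contain $Q(\bar c)$ iff there is an atom $Q(\bar a')\in X$ such that $a'_i\mapsto c_i$ is a well-defined injection into $C$ that preserves sorts and true $\tau_n$-atoms, and $\val(a'_i)\le\alpha(c_i)$ for all $i$.

Then $X'\subseteq X_C$: take for $\bar a'$ a tuple with the pattern that $\bar c$ has in $A'$. Also $X_C\subseteq Y'$. To see this, let $\bar a'$ witness $Q(\bar c)\in X_C$, and let $\bar b'$ in $\B$ have the pattern that $\bar c$ has in $B'$. We have $C\subseteq B'$ and
\[
\val(a'_i)\le\alpha(c_i)\sqsubseteq_s\beta(c_i)\le\val(b'_i).
\]
So $\bar a'$ and $\bar b'$ are $s$-linked. Hence $Q(\bar b')\in Y$, which means $Q(\bar c)\in Y'$.

The relations $N$, $G$ and $X_C$ have quantifier-free definitions in the labelled graph $C$, with sorts and labels as unary predicates. In that graph, $\bar c_A$ and $\bar c_B$ have isomorphic $r$-neighbourhoods. We conclude that
\begin{align*}
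(\A,X)\models\theta(\bar a)
&\Rightarrow(A',X')\models\theta(\bar c_A)&&\text{by Step 1}\\
&\Rightarrow(C,X_C)\models\theta(\bar c_A)&&\text{by finite monotonicity}\\
&\Rightarrow(C,X_C)\models\theta(\bar c_B)&&\text{by locality}\\
&\Rightarrow(B',Y')\models\theta(\bar c_B)&&\text{by finite monotonicity}\\
&\Rightarrow(\B,Y)\models\theta(\bar b)&&\text{by Step 1.}
\end{align*}

\subsection*{Proof of Lemma~\ref{lem:sig}}

We use induction on $n$, and prove in addition that the $j$th entry of $\sigma(p)$ is positive when $p$ has a level $j$ of type $\mu$. The case $n=0$ is empty.

If level $n$ has type $\mu$, let $X^0=\emptyset,X^1,\dots$ be the stages of its iteration. If it has type $\nu$, use only the single stage $X^0=X^*$. Put $S^i=X^i\cup S(X^i)$. For $p\in S$, let $i$ be least with $p\in S^i$. If $p$ has level $n$, let $\sigma(p)=(i,0,\dots,0)$. Otherwise let $\sigma(p)$ be $i$ followed by the signature of $p$ for the lower levels with additional input $X^i$. This construction is invariant under automorphisms.

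Let $p$ have level $n$. For type $\mu$ we have $i\geq1$ and $p\in\Phi(S^{i-1})$. For type $\nu$ we have $p\in\Phi(S)$. Both give the claim.

Let $p$ have level $j<n$. By induction, $p\in\Phi(X^i\cup P)$, where $P$ consists of the atoms of $S(X^i)$ whose signature for the lower levels is $\prec_j$ that of $p$. Take $p'\in X^i\cup P$. If the first entry of $\sigma(p')$ is below $i$, then $\sigma(p')\prec_j\sigma(p)$. If it equals $i$ and $p'\in P$, the same follows from the definition of $P$. If it equals $i$ and $p'\in X^i$, the remaining entries are zero, and the additional claim gives strictness where it is required.

\subsection*{Proof of Proposition~\ref{prop:order}}

We unroll the greatest fixpoint along the order. Take a positive $\mu_2$ rule set for $O_V$. Let its level $1$ have $h$ predicates, of arity at most $r$. The first tuple, the last tuple and the successor relation of the lexicographic order on $r$-tuples have positive definitions in $\ct{{<}}$ and $\cf{{<}}$. Replace each predicate $Y$ of level $1$ by predicates $Y^0,\dots,Y^h$ with the rules
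\begin{align*}
Y^0(\bar x,\bar t)&\rul\mathit{first}(\bar t)\lor\exists\bar s\,(\mathit{succ}(\bar s,\bar t)\land Y^h(\bar x,\bar s)),\\
Y^i(\bar x,\bar t)&\rul\theta_Y^{\,i-1}(\bar x,\bar t)\qquad(1\le i\le h).
\end{align*}
Here $\theta_Y^{\,i-1}$ arises from $\theta_Y$ by replacing every atom $Y_1(\bar y)$ of level $1$ by $Y_1^{i-1}(\bar y,\bar t)$. In the bodies of level $2$, replace $Y(\bar y)$ by $\exists\bar t\,(\mathit{last}(\bar t)\land Y^h(\bar y,\bar t))$.

For fixed values of level $2$, the new rules are acyclic. On a domain $D$ they carry out $h|D|^r$ stages of the descending iteration of level $1$. This is at least the number of atoms of that level, so they reach the greatest fixpoint. Two nested least fixpoints can be taken simultaneously, which gives a positive $\mu_1$ rule set.

The translation into a scheme in the proof of Theorem~\ref{th:exact} evaluates the rule set only on three-valued structures above the input. These are again ordered, so the translation yields the required FO scheme.

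\subsection*{Proof of Proposition~\ref{prop:neg}}

By Theorem~\ref{th:exact}, the relations of $O_V(\I)$ are definable in least fixpoint logic over $\tf(\Sigma)$. Immerman's theorem~\cite{Imm} states that, on finite structures, every formula of this logic is equivalent to an existential quantification of a single least fixpoint of an FO formula that is positive in the fixpoint variable. This gives the first statement.

If $P$ is two-valued, replace $\neg\ct P$ by $\cf P$ and $\neg\cf P$ by $\ct P$. If $P$ is entirely unknown, replace both by \emph{true}. This gives the second statement.

\subsection*{Proof of Proposition~\ref{prop:infinite}}

Suppose that there is such a rule set, and leave $\Reach$ unknown in the input. Then there is a path from $s$ to $t$ iff $\Reach^-(s,t)$ is absent from the least fixpoint. This holds iff some interpretation of the defined predicates is closed under the rules and omits $\Reach^-(s,t)$.

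Consider the FO theory stating that $<$ is a linear order, that the defined predicates are closed under the rules and omit $\Reach^-(s,t)$, and, for every $i$, that there is no path of length at most $i$ from $s$ to $t$. A sufficiently long ordered path gives a model of any finite part of this theory. By compactness the whole theory has a model, which contradicts the equivalence above.

\begin{thebibliography}{99}
\bibitem{AG} M. Ajtai and Y. Gurevich. Monotone versus positive. \emph{J. ACM} 34(4), 1987.
\bibitem{Arn} A. Arnold. The $\mu$-calculus alternation-depth hierarchy is strict on binary trees. \emph{RAIRO Theor. Inform. Appl.} 33, 1999.
\bibitem{BKNW} C. Bessiere, G. Katsirelos, N. Narodytska, and T. Walsh. Circuit complexity and decompositions of global constraints. In \emph{IJCAI}, 2009. arXiv:0905.3757.
\bibitem{Bra} J. C. Bradfield. The modal mu-calculus alternation hierarchy is strict. In \emph{CONCUR}, 1996.
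\bibitem{DV} M. Denecker and J. Vennekens. Well-founded semantics and the algebraic theory of non-monotone inductive definitions. In \emph{LPNMR}, 2007.
\bibitem{EJ} E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.
\bibitem{Fagin} R. Fagin. Generalized first-order spectra and polynomial-time recognizable sets. In \emph{Complexity of Computation}, 1974.
\bibitem{Gai} H. Gaifman. On local and non-local properties. In \emph{Proceedings of the Herbrand Symposium}, 1982.
\bibitem{FMT} E. Gr\"adel et al. \emph{Finite Model Theory and Its Applications}. Springer, 2007.
\bibitem{HDD} P. Hou, B. De Cat, and M. Denecker. FO(FD): Extending classical logic with rule-based fixpoint definitions. \emph{Theory Pract. Log. Program.} 10, 2010. arXiv:1007.3819.
\bibitem{Imm} N. Immerman. Relational queries computable in polynomial time. \emph{Inform. Control} 68, 1986.
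\bibitem{Kup} D. Kuperberg. Positive first-order logic on words and graphs. \emph{Log. Methods Comput. Sci.} 19(3), 2023.
\bibitem{Lange} M. Lange. The arity hierarchy in the polyadic $\mu$-calculus. In \emph{FICS}, 2015. arXiv:1509.03018.
\bibitem{LSS} C. Lautemann, T. Schwentick, and I. A. Stewart. Positive versions of polynomial time. \emph{Inform. Comput.} 147, 1998.
\bibitem{SE} R. S. Streett and E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. \emph{Inform. Comput.} 81, 1989.
\bibitem{VG} A. Van Gelder. The alternating fixpoint of logic programs with negation. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{VWVDB} H. Vlaeminck, J. Wittocx, J. Vennekens, M. Denecker, and M. Bruynooghe. An approximative inference method for solving $\exists\forall$SO satisfiability problems. In \emph{JELIA}, 2010.
\bibitem{WDB} J. Wittocx, M. Denecker, and M. Bruynooghe. Constraint propagation for first-order logic and inductive definitions. arXiv:1008.2121. Numbering refers to the arXiv version.
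\end{thebibliography}

\end{document}
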